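\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\sl #2}\medskip}

\title{Exact scattering of pulses in nonlinear vacuum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\centerline{Abstract}

{\sl An infinite family of conservation laws is used to solve the collision of
two linearly polarized pulses for an arbitrary Lorentz-invariant Lagrangian,
with no expansion in the amplitudes. The outcome is governed by one function of
one variable, from which the Lagrangian is recovered by a linear integral
equation. A necessary and sufficient condition for the absence of shocks is
given. For duality-invariant theories the solution is extended to arbitrary
polarization. Among analytic theories, only Born--Infeld electrodynamics and
its linear limit give a pure phase shift in all collisions.}

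\section{Introduction}

Nonlinear theories of the electromagnetic vacuum start from a Lagrangian
$L(I,J)$, where $I={\bf E}^2-{\bf B}^2$ and $J={\bf E}\cdot{\bf B}$. With the
speed of light set to unity, a source-free field obeys
\begin{equation}
{\bf D}_t=\nabla\times{\bf H},\qquad {\bf B}_t=-\nabla\times{\bf E},\qquad
\nabla\cdot{\bf D}=\nabla\cdot{\bf B}=0, \label{max}
\end{equation}
with ${\bf D}=\partial L/\partial{\bf E}$ and
${\bf H}=-\partial L/\partial{\bf B}$. We take $L$ smooth and
$L=I/2+O(I^2+J^2)$. A single plane pulse has $I=J=0$ and does not feel the
nonlinearity, so the first problem in which $L$ matters is the collision of two
pulses.

In the Born--Infeld theory each pulse is delayed and keeps its shape
\cite{schr,bc}. Ignatov and Poponin \cite{ip} reached the same conclusion from
energy-momentum conservation, for linear polarization, by taking the
determinant of the energy-momentum tensor to be linear in its trace. This is
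exact for the Born--Infeld Lagrangian and is a lowest-order approximation
otherwise. Beyond that order waves steepen \cite{lt,kkb}. Pegoraro and Bulanov
obtained self-similar and perturbative hodograph solutions \cite{pb1} and the
first correction to an outgoing pulse \cite{pb2}; see also \cite{sas}. Global
smooth solutions are known for small data \cite{zha} and near a single
travelling wave \cite{aw}. Riemann's method \cite{ch} reduces the interaction
of two simple waves to quadratures once a Riemann function is known, and this
has been carried out for special constitutive laws \cite{sv,cf}.

The purpose of this paper is to remove the approximation made in \cite{ip}. We
show that when the pulses $f(t-z)$ and $g(t+z)$ collide, the field value
$f(\xi)$ leaves the collision along the line
\[
t-z=\xi+\int_{-\infty}^{\infty}g(\eta)^2\,K\bigl(f(\xi)g(\eta)\bigr)\,d\eta ,
\]
where the function $K$ depends on $L$ alone. The result of \cite{ip} is the
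case of constant $K$. The starting point is Riemann's method. The new step is a
closed linear integral equation with kernel built from $K$, which gives both
the field during the collision and an explicit formula for $L$ in terms of $K$.
We then find when shocks form, and treat arbitrary polarization.

\section{Maxwell equations}

Until Section~7 the only nonzero components are $E_x=E(z,t)$ and $B_y=B(z,t)$.
We assume $L_J(I,0)=0$, as in any parity-invariant theory, and write $L(I)$ for
$L(I,0)$. Put
\[
u=t-z,\quad v=t+z,\quad p=\tfrac12(E+B),\quad q=\tfrac12(E-B),\quad y=pq=I/4,
\]
and $\varepsilon(y)=2L_I$. Then Eqs.~(\ref{max}) read
\begin{equation}
p_v=q_u,\qquad (\varepsilon p)_v+(\varepsilon q)_u=0. \label{meq}
\end{equation}
We work in the interval of hyperbolicity, that is, the largest interval around
$y=0$ on which $\varepsilon>0$ and $\varepsilon+2y\varepsilon'>0$. On it we
define the smooth functions
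\begin{equation}
c=\Bigl(1+\frac{2y\varepsilon'}{\varepsilon}\Bigr)^{-1/2},\qquad
\tilde a=\frac{1-c}{y(1+c)},\qquad
\gamma=\exp\int_0^y\Bigl(\frac1c-1\Bigr)\frac{dy}{2y}. \label{defs}
\end{equation}
They satisfy $|y\tilde a|<1$ and
$\varepsilon'/(\varepsilon+y\varepsilon')=2\tilde a/(1+y^2\tilde a^2)$.
Hence Eqs.~(\ref{meq}) are equivalent to
\[
(p_v+\tilde aq^2p_u)+\tilde ap^2(q_v+\tilde aq^2q_u)=0
\]
together with the equation obtained by the exchange $p\leftrightarrow q$,
$u\leftrightarrow v$. Since $d(\gamma p)$ is a nonzero multiple of
$dp+\tilde ap^2dq$, the Riemann invariants are $r=\gamma p$ and $s=\gamma q$.
Their product $x=rs=y\gamma^2$ increases with $y$, because
$d\ln|x|=d\ln|y|/c$. Let $\Lambda$ be its range. With
$a(x)=\tilde a/\gamma^2$ the equations become
\begin{equation}
r_v+a(x)s^2r_u=0,\qquad s_u+a(x)r^2s_v=0,\qquad xa(x)=\frac{1-c}{1+c}.
\label{rs}
\end{equation}
Conversely, any smooth $a$ determines $L$ near zero: it gives $c(x)$, then
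$y(x)$, and then $\varepsilon$ from (\ref{defs}).

For the Born--Infeld Lagrangian
\begin{equation}
L_{BI}=\kappa^{-1}\Bigl(1-\sqrt{1-\kappa I-\kappa^2J^2}\Bigr) \label{bi}
\end{equation}
one finds $c=\sqrt{1-4\kappa y}$ and $a\equiv\kappa$. For
$L=I/2+l_2I^2+l_3I^3+\dots$ one finds
\begin{equation}
a(x)=8l_2+96(l_3-4l_2^2)\,x+O(x^2). \label{aexp}
\end{equation}

The incoming field is $p=f(u)$, $q=g(v)$ at negative times, where $f$ and $g$
are smooth and vanish outside $[0,\ell]$. Note that $r=p$ when $q=0$, and $s=q$
when $p=0$. We call the pulses {\sl admissible} if
\begin{equation}
rs\in\Lambda,\qquad 1+ar^2>0,\qquad 1+as^2>0 \label{adm}
\end{equation}
on the rectangle ${\cal R}=f(\mathbb R)\times g(\mathbb R)$. This says that
(\ref{rs}) is a hyperbolic evolution system in $t$. The last two conditions are
automatic if $L_{II}\ge0$. Admissibility is assumed throughout, and it puts no
restriction on the lengths or slopes of the pulses.

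\section{Conservation laws}

Energy and momentum are two of infinitely many conserved quantities. We call
$\omega=\alpha(r,s)\,du+\beta(r,s)\,dv$ a conservation law if it is closed on
all solutions. By (\ref{rs}) this means
\begin{equation}
\beta_r+as^2\alpha_r=0,\qquad \alpha_s+ar^2\beta_s=0. \label{cl}
\end{equation}
Introduce
\[
\mu(x)=\frac{a'(x)}{1-a^2x^2},\qquad h(x)=\exp\int_0^x\mu a x^2\,dx,
\]
and replace $\alpha,\beta$ by $\Phi=h(\alpha+ar^2\beta)$ and
$\Psi=h(\beta+as^2\alpha)$. This is invertible since $|xa|<1$. Eqs.~(\ref{cl})
become
\begin{equation}
\Phi_s=\mu(rs)\,r^3\Psi,\qquad \Psi_r=\mu(rs)\,s^3\Phi. \label{gour}
\end{equation}
If $\Phi$ is prescribed on a line $s={\rm const}$ and $\Psi$ on a line
$r={\rm const}$, then (\ref{gour}) is a linear Volterra system. On any closed
rectangle with $rs\in\Lambda$ it has exactly one solution, which is smooth in
all variables and parameters and is given by a convergent iteration series
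\cite{ch}. In particular, a conservation law is determined by its values on the
two axes.

Define two families of conservation laws by the data
\[
\omega^+(\rho):\ \ \Phi(r,0)=1,\ \ \Psi(\rho,s)=0;\qquad\quad
\omega^-(\sigma):\ \ \Psi(0,s)=1,\ \ \Phi(r,\sigma)=0 .
\]
For $\rho=1$ the function $\Phi$ of the first family solves
\begin{equation}
\Phi(r,s)=1-r^3\int_0^s ds'\,\mu(rs')\,s'^3\int_r^1dr'\,\mu(r's')\,\Phi(r',s').
\label{volt}
\end{equation}
With this $\Phi$ we define, for $x\in\Lambda$, the {\sl scattering kernel}
\begin{equation}
K(x)=a(0)+x\int_0^1\mu(rx)\,\Phi(r,x)\,dr. \label{K}
\end{equation}
One iteration of (\ref{volt}) gives
\begin{equation}
K(x)=a(0)+\int_0^x\mu\,dx-\frac{\mu(0)^3}{80}\,x^5+O(x^6), \label{Kexp}
\end{equation}
so $K=a+O(x^3)$. If $a$ is constant, then $K=a$.

Lorentz boosts act on (\ref{gour}) as a scaling. The solution for $\rho\ne0$ is
therefore $\Phi(r/\rho,\rho s)$, $\rho^{-2}\Psi(r/\rho,\rho s)$, in terms of
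the one for $\rho=1$. Integrating (\ref{gour}) along the lines $s=0$, $r=0$ and
$r=\rho$, we get for all $\rho$
\begin{equation}
\omega^+(\rho)=\begin{cases}
du & \text{on } s=0,\\
du-s^2K(\rho s)\,dv & \text{on } r=0,\\
(du-as^2dv)/[h(1-a^2x^2)] & \text{on } r=\rho .
\end{cases} \label{bdry}
\end{equation}
The same holds for $\omega^-(\sigma)$ with $r\leftrightarrow s$,
$u\leftrightarrow v$, $\rho\to\sigma$.

Put $k(x)=2K(x)+xK'(x)$, so that
$\partial_\sigma[\sigma^2K(\rho\sigma)]=\sigma k(\rho\sigma)$. The basic
identities of this paper are
\begin{equation}
\begin{split}
\omega^+(\rho)+\int_0^s\sigma k(\rho\sigma)\,\omega^-(\sigma)\,d\sigma&=du,\\
\omega^-(\sigma)+\int_0^r\rho\, k(\rho\sigma)\,\omega^+(\rho)\,d\rho&=dv ,
\end{split} \label{dress}
\end{equation}
where all forms are taken at the same point $(r,s)$. To prove the first,
substitute its left-hand side into (\ref{gour}). The variable upper limit adds
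to $\Phi_s$ a multiple of the function $\Phi$ of $\omega^-(\sigma)$ at
$\sigma=s$, which vanishes by definition. The left-hand side is thus a
conservation law. By (\ref{bdry}) it equals $du$ on both axes, and hence
everywhere. The second identity is symmetric to the first.

By (\ref{meq}), the forms $p\,du+q\,dv$ and $\varepsilon(p\,du-q\,dv)$ are
conservation laws. The same comparison on the axes gives
\begin{equation}
\begin{split}
\int_0^r\omega^+(\rho)\,d\rho+\int_0^s\omega^-(\sigma)\,d\sigma&=p\,du+q\,dv,\\
\int_0^r\omega^+(\rho)\,d\rho-\int_0^s\omega^-(\sigma)\,d\sigma&=
\varepsilon\,(p\,du-q\,dv).
\end{split} \label{pq}
\end{equation}

\section{Solution}

We look for the solution in characteristic coordinates $\xi,\eta$:
\begin{equation}
r=f(\xi),\qquad s=g(\eta),\qquad u_\eta=as^2v_\eta,\qquad v_\xi=ar^2u_\xi,
\label{char}
\end{equation}
with $u=\xi$ for $\eta\le0$ and $v=\eta$ for $\xi\le0$. Cross-differentiation
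shows that $U=u_\xi/h$ and $V=v_\eta/h$ obey
\begin{equation}
U_\eta=\mu(fg)\,g^3f'\,V,\qquad V_\xi=\mu(fg)\,f^3g'\,U,\qquad
U|_{\eta\le0}=V|_{\xi\le0}=1. \label{UV}
\end{equation}
This Volterra system has a unique solution on the whole plane, and the solution
is bounded. By (\ref{gour}) and (\ref{UV}), the form
$\Phi U\,d\xi+\Psi V\,d\eta$ is closed for every conservation law. Applied to
the conservation laws $du$ and $dv$, this defines $u(\xi,\eta)$ and
$v(\xi,\eta)$ satisfying (\ref{char}). For a general conservation law, this
closed form is then $\omega$ written in the new coordinates.

Suppose $U,V>0$ everywhere. The map $(\xi,\eta)\mapsto(u,v)$ has Jacobian
$h^2UV(1-a^2x^2)>0$. It is proper, because $u-\xi$ and $v-\eta$ are bounded.
It is therefore a diffeomorphism of the plane, and (\ref{char}) is a smooth
solution for all times.

Conversely, suppose that a smooth solution exists for all times. Label each
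characteristic by the value of $u$ or $v$ that it has in the remote past. The
labels $\xi,\eta$ are smooth, with $\xi_z<0<\eta_z$. By (\ref{adm}) they are
coordinates in which (\ref{char}) holds with $u_\xi,v_\eta>0$. Their range
$\Omega$ is open and contains, with each point, the quadrant of smaller $\xi$
and $\eta$. By uniqueness for (\ref{UV}), $u$ and $v$ coincide on $\Omega$ with
the functions constructed above. Those functions are continuous on the whole
plane, so a limit point of $\Omega$ corresponds to a finite point $(u,v)$,
whose labels are that limit. Thus $\Omega$ is also closed, and $U,V>0$
everywhere.

We now integrate (\ref{dress}). Let $X(\rho)=X(\rho;\xi,\eta)$ be the potential
of $\omega^+(\rho)$ that equals $\xi$ for $\eta\le0$. Let $Y(\sigma)$ be the
potential of $\omega^-(\sigma)$ that equals $\eta$ for $\xi\le0$. Along a line
$\xi={\rm const}$ with $f(\xi)=\rho$ we have $\Psi=0$, so $X(\rho)$ is constant
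there. The same argument applies to $Y$, and so
\begin{equation}
X(r)=\xi,\qquad Y(s)=\eta. \label{side}
\end{equation}
It follows that
\begin{equation}
\begin{split}
u&=X(\rho)+\int_0^s\sigma k(\rho\sigma)\,[Y(\sigma)-\eta]\,d\sigma
+\int_{-\infty}^{\eta}g^2K(\rho g)\,d\eta',\\
v&=Y(\sigma)+\int_0^r\rho\, k(\rho\sigma)\,[X(\rho)-\xi]\,d\rho
+\int_{-\infty}^{\xi}f^2K(\sigma f)\,d\xi'.
\end{split} \label{sol}
\end{equation}
Indeed, take the differential of the first line. The upper limit $s$
contributes nothing, by (\ref{side}). The two explicit terms in $d\eta$ cancel,
and what remains is (\ref{dress}). Both sides agree for $\eta\le0$. The second
line is proved in the same way.

At each point $(\xi,\eta)$, Eqs.~(\ref{side}) and (\ref{sol}) are a linear
system for the functions $X,Y$ and the numbers $u,v$. Its solution is unique.
The difference of two solutions satisfies (\ref{dress}) with numbers $u,v$ in
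place of $du,dv$, and Section~5 shows that (\ref{dress}) is uniquely solvable.
Then (\ref{bdry}) and (\ref{side}) give $u=as^2v$ and $v=ar^2u$ for the
difference, so it vanishes.

After the collision, for $\eta\ge\ell$, we have $s=0$. Setting $\rho=f(\xi)$ in
(\ref{sol}), and treating the other pulse in the same way, we obtain the main
result.

\result{1}{The collision of admissible pulses is smooth for all times if and
only if the solution of (\ref{UV}) is positive. In that case the field is given
by $r=f(\xi)$, $s=g(\eta)$ and (\ref{side}), (\ref{sol}). At late times
$p=f_{\rm out}(u)$ and $q=g_{\rm out}(v)$, where}
\begin{equation}
\begin{split}
f_{\rm out}\bigl(\xi+G(f(\xi))\bigr)=f(\xi),\qquad
G(\rho)&=\int_{-\infty}^\infty g^2K(\rho g)\,d\eta,\\
g_{\rm out}\bigl(\eta+\tilde G(g(\eta))\bigr)=g(\eta),\qquad
\tilde G(\sigma)&=\int_{-\infty}^\infty f^2K(\sigma f)\,d\xi .
\end{split} \label{out}
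\end{equation}

For $K\equiv\kappa$ the delay is $\kappa$ times the energy of the other pulse,
as in \cite{ip}. For polynomial $K$ the kernel in (\ref{sol}) has finite rank,
and the whole solution is a rational function of $f$, $g$ and the integrals of
their powers.

\section{Inverse problem}

Rescale $\rho\to r\rho$ and $\sigma\to s\sigma$ in (\ref{dress}), and introduce
the operator
\[
(T\varphi)(\rho)=\int_0^1k(x\rho\sigma)\,\varphi(\sigma)\,\sigma\,d\sigma ,
\]
which is compact and symmetric in $L^2([0,1],\sigma\,d\sigma)$.
Eqs.~(\ref{dress}) become $\omega^++s^2T\omega^-=du$ and
$\omega^-+r^2T\omega^+=dv$. Therefore
\begin{equation}
(1\pm xT)(r\omega^+\pm s\omega^-)=r\,du\pm s\,dv. \label{pm}
\end{equation}
Take $r=1$, $s=x$, and let $F_\pm(x,\rho)$ be the coefficient of $du$ in
$\omega^+\pm x\omega^-$. These are smooth solutions of
\begin{equation}
F_\pm(x,\rho)\pm x\int_0^1k(x\rho\sigma)\,F_\pm(x,\sigma)\,\sigma\,d\sigma=1 ,
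\label{F}
\end{equation}
and (\ref{bdry}) gives $F_\pm(x,1)=1/[h(1\pm xa)]\neq0$.

We claim that $1\pm xT$ is invertible for every $x\in\Lambda$. Let $x\ne0$, and
put $S=\pm xT$ and $\vartheta=\rho\,\partial_\rho$. Then
$x\partial_xS=(\vartheta+1)S$, and integration by parts gives
\begin{equation}
(\vartheta+1)S\varphi+S(\vartheta+1)\varphi=\pm x\,k(x\rho)\,\varphi(1).
\label{anti}
\end{equation}
Differentiating (\ref{F}) in $x$, we get
$(1+S)\,x\partial_xF_\pm=(\vartheta+1)F_\pm-1$. Together with (\ref{F}) and
(\ref{anti}) this yields
\[
(1+S)(\vartheta-2x\partial_x)F_\pm=\pm x\,k(x\rho)\,F_\pm(x,1).
\]
So the function $k(x\rho)$ lies in the range of $1+S$, and is orthogonal to any
null vector $\varphi$ of $1+S$. This says that $(T\varphi)(1)=0$, that is,
$\varphi(1)=0$. Null vectors are smooth, and (\ref{anti}) now shows that
$\vartheta+1$ maps the null space of $1+S$ into that of $1-S$. The sum of the
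two null spaces is thus a finite-dimensional space, invariant under
$\vartheta$, of functions that vanish at $\rho=1$. If it were nonzero, its
complexification would contain an eigenfunction of $\vartheta$. Such a function
is a power of $\rho$ and does not vanish at $\rho=1$. This proves the claim,
and with it the unique solvability of (\ref{dress}).

By (\ref{pm}) we now have $r\omega^+\pm s\omega^-=F_\pm\,(r\,du\pm s\,dv)$.
Substitution into (\ref{pq}) gives $1/\gamma=\int_0^1F_+\,d\rho$ and
$\varepsilon/\gamma=\int_0^1F_-\,d\rho$. Hence
\begin{equation}
I=4x\Bigl(\int_0^1F_+\,d\rho\Bigr)^2,\qquad
2L_I=\int_0^1F_-\,d\rho\,\Big/\int_0^1F_+\,d\rho . \label{inv}
\end{equation}

Finally, let $K$ be any smooth function near zero. For small $r,s$ we can
define $\omega^\pm$ as the solution of (\ref{dress}). In the rescaled variables
$\omega^+=(1-x^2T^2)^{-1}(du-s^2\,T1\,dv)$. Its value at the endpoint, which is
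$\omega^+(r)$ in the original variables, is therefore a nonzero multiple of
$du-a(x)s^2dv$ with a smooth function $a$. Likewise $\omega^-(s)$ is a multiple
of $dv-a(x)r^2du$. Differentiating (\ref{dress}) in $r$ gives the same system
with a source proportional to $\omega^+(r)$. So $\partial_r\omega^\pm$ is
proportional to $du-as^2dv$, and similarly $\partial_s\omega^\pm$ is
proportional to $dv-ar^2du$. These are Eqs.~(\ref{cl}). Moreover,
$\omega^+(\rho)$ equals $du$ on $s=0$, has $\Psi=0$ on $r=\rho$, and equals
$du-s^2K(\rho s)\,dv$ on $r=0$. Thus $K$ is the scattering kernel of this $a$.

\result{2}{The kernel $K$ determines $L(I)$ on the whole interval of
hyperbolicity, through the uniquely solvable linear equations (\ref{F}) and the
parametric formulas (\ref{inv}). Near zero, every smooth function is the kernel
of exactly one Lagrangian $L(I)$.}

For example, let $K=K_jx^j$ and $\nu=K_jx^{j+1}$. Then
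\[
\int_0^1F_\pm\,d\rho=\frac{2j+2\pm j\nu}{2j+2\pm(j+2)\nu}.
\]
The case $j=0$ is (\ref{bi}). Every polynomial $K$ likewise gives a Lagrangian
for which $I$ and $L_I$ are rational in $x$.

\section{Shocks}

If $U$ or $V$ fails to be positive, the smooth solution ends in finite time.
The values $(r,s)$ stay in $\cal R$, so it is the gradient that blows up
\cite{majda}. By (\ref{out}), the final values of $U$ and $V$ are
\begin{equation}
\begin{split}
U_\infty(\xi)&=1+f'(\xi)\int_{-\infty}^\infty g^3K'\bigl(f(\xi)g\bigr)\,d\eta,\\
V_\infty(\eta)&=1+g'(\eta)\int_{-\infty}^\infty f^3K'\bigl(g(\eta)f\bigr)\,d\xi .
\end{split} \label{crit}
\end{equation}
Their positivity is necessary for smoothness. To show that it is sufficient, we
must exclude a fold that opens and closes again during the collision. We do so
under two conditions:
\begin{itemize}
\item[(i)] either $f,g\ge0$, or $a$ is even;
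\item[(ii)] for $0\le x\le\max|f|\max|g|$, the function $a'$ does not change
sign and $\chi(x)=xK'(x)$ is monotone.
\end{itemize}
If $a$ is even, then $\mu$ is odd and $K$ is even, by (\ref{volt}) and
(\ref{K}). For analytic $L$, condition (ii) holds at all sufficiently small
amplitudes. Indeed, either $a$ is constant, or (\ref{K}) shows that $K'$ has
the same leading Taylor term as $a'$.

Assume $U_\infty,V_\infty>0$, and replace $g$ by $\lambda g$ with
$0\le\lambda\le1$. The final values become
\[
U_\infty^\lambda=1+\frac{f'}{f}\int\lambda^2g^2\chi(\lambda fg)\,d\eta,\qquad
V_\infty^\lambda=1+\frac{g'}{g}\int f^2\chi(\lambda fg)\,d\xi .
\]
By (i) they equal 1 at the zeros of $f$ and $g$, respectively. Since
$\chi(0)=0$, conditions (i) and (ii) make them monotone in $\lambda$. They
equal 1 at $\lambda=0$, so they are positive for all $\lambda\in[0,1]$.

The solution $U^\lambda,V^\lambda$ of (\ref{UV}) is continuous in $\lambda$ and
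equals 1 at $\lambda=0$. It is enough to consider it on the square
$[0,\ell]^2$. Suppose that it is not positive at $\lambda=1$, and take the
least $\lambda$ at which $U^\lambda$ or $V^\lambda$ has a zero. There
$U^\lambda,V^\lambda\ge0$. By (i) and (ii), the coefficient
$\mu(\lambda fg)\,g^3f'$ does not change sign as $\eta$ varies at fixed $\xi$.
So $U^\lambda$ is monotone in $\eta$ and lies between 1 and
$U^\lambda_\infty>0$. In the same way $V^\lambda>0$, which is a contradiction.

\result{3}{Under conditions (i) and (ii), no shock forms if and only if both
functions (\ref{crit}) are everywhere positive.}

\section{Polarization}

For general transverse fields we use the complex variables $E=E_x+iE_y$,
$D=D_x+iD_y$, $B=B_y-iB_x$ and $H=H_y-iH_x$. Then $B_t+E_z=0$ and $D_t+H_z=0$.
The amplitudes $p,q$ are now complex, and $I+2iJ=4\bar pq$. The incoming pulses
$p_{\rm in}(u)$, $q_{\rm in}(v)$ are arbitrary smooth complex functions
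supported in $[0,\ell]$.

The field equations allow us to define a potential $Z$ by
\begin{equation}
dZ=\tfrac12(E+H)\,dt-\tfrac12(D+B)\,dz . \label{Z}
\end{equation}
On a right-moving wave $dZ=p\,du$, and on a left-moving wave $dZ=0$. So before
and after the collision $Z$ is, up to sign, the vector potential of the
right-moving pulse. We denote these two plane curves by $Z_{\rm in}(u)$ and
$Z_{\rm out}(u)$, both starting at the origin.

Let $W$ be the energy density as a function of $D$ and $B$, and put
$P=(D+B)/2$, $Q=(D-B)/2$. Spatial rotations turn $P$ and $Q$ through the same
angle, and duality rotations turn them through opposite angles. The theory is
duality invariant when ${\bf E}\cdot{\bf B}={\bf D}\cdot{\bf H}$ \cite{bb,gr}.
In that case $W$ depends only on $m=|P|^2$ and $n=|Q|^2$. Then $E=W_mP+W_nQ$
and $H=W_mP-W_nQ$, and the equations take the Keyfitz--Kranzer form \cite{kk}
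\begin{equation}
P_t+(W_mP)_z=0,\qquad Q_t-(W_nQ)_z=0. \label{PQ}
\end{equation}
Put $f=|p_{\rm in}|$ and $g=|q_{\rm in}|$. We assume that (\ref{adm}) holds for
$|r|\le\max f$, $|s|\le\max g$, and that $D,B$ can serve as independent
variables for these fields and their rotations. This is always so for weak
fields.

For real $P,Q$, Eqs.~(\ref{PQ}) are those of Section~2. They are invariant
under $Q\to-Q$. This reflection preserves each of the families $r={\rm const}$
and $s={\rm const}$, fixes the axis $s=0$ and reverses the axis $r=0$. It
therefore acts as $(r,s)\to(r,-s)$, and by (\ref{rs}) the function $a$ is even.
The same argument applies to $P\to-P$. A smooth even function is a smooth
function of the square \cite{whit}, so $(m,n)\mapsto(r^2,s^2)$ is a smooth
change of variables, including on the axes.

For complex $P,Q$, Eqs.~(\ref{PQ}) imply
\begin{equation}
m_t+W_mm_z+2m(W_m)_z=0,\qquad n_t-W_nn_z-2n(W_n)_z=0. \label{mn}
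\end{equation}
This closed system is the same as for real $P,Q$. It is therefore equivalent to
(\ref{rs}) written for $r^2$ and $s^2$, first for $m,n>0$ and then on the axes
by continuity.

The moduli $f,g$ need not be smooth, but they are Lipschitz, which suffices for
the integrations leading to (\ref{sol}). The coefficients in (\ref{UV}) are
smooth, since for instance $\mu g^3f'=\frac12(\mu/x)\,g^4(f^2)'$. Hence
Results~1 and~3 apply to (\ref{mn}). Given a smooth solution $m,n$, we solve
the linear equations (\ref{PQ}) for $P$ and $Q$. Then $|P|^2$ and $m$ obey the
same linear transport equation with the same data, so they coincide. The same
holds for $|Q|^2$ and $n$. We have thus solved the full problem.

By (\ref{Z}), $dZ=P\,(W_m\,dt-dz)$. So $Z$ is constant along the curves
$dz/dt=W_m$, and $Z_{\rm out}(u)=Z_{\rm in}(\phi(u))$ with an increasing
diffeomorphism $\phi$. Corresponding points of the two curves have the same arc
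length, $\int^{\phi}f\,d\xi'=\int^u|p_{\rm out}|\,du'$. The right-hand side is
computed from (\ref{out}), which gives the following.

\result{4}{In a duality-invariant theory, Results 1 and 3 hold for the moduli
of arbitrarily polarized pulses. In a smooth collision the potential of each
pulse traces the same plane curve before and after the interaction. For the
right-moving pulse,}
\begin{equation}
Z_{\rm out}\bigl(\xi+G(f(\xi))\bigr)=Z_{\rm in}(\phi),\qquad
\int_\xi^{\phi}f\,d\xi'=\int_0^{f(\xi)}\rho\,G'(\rho)\,d\rho . \label{pol}
\end{equation}

For constant $K$ this is a pure translation, as in \cite{bc}.

We now prove the converse statements. Let $L(I,J)$ be analytic near zero, with
no assumption of parity or duality invariance. Consider weak pulses
$\delta p_0(u)$ and $\delta q_0(v)$ with $\delta\to0$. The equations are
symmetric hyperbolic for weak fields, and their nonlinearity is cubic. By the
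standard energy estimates \cite{majda}, the solution exists for
$0\le t\le2\ell$, and in $C^1$
\begin{equation}
p=\delta p_0(u)+O(\delta^3),\qquad q=\delta q_0(v)+O(\delta^3). \label{weak}
\end{equation}
Regard $p$ and $q$ as real two-vectors. The field equations imply
\[
L_{pp}\,p_u+(L_{pq}+L_{qp})\,p_v+L_{qq}\,q_v=0 .
\]
The first two matrices are symmetric and equal $O(\delta^2)$ and
$4+O(\delta^2)$, while $L_{qq}=O(|p|^2)$. Thus $p$ obeys a homogeneous linear
symmetric hyperbolic system with speeds $1+O(\delta^2)$. Its support stays
within $O(\delta^2)$ of the strip $0\le u\le\ell$, and the same holds for $q$
and $v$. At $t=2\ell$ the field therefore consists of two separate plane
pulses, and $Z_{\rm out}$ is well defined.

The constitutive relations are $D=2L_IE+iL_JB$ and $H=2L_IB+iL_JE$. Inserting
them into (\ref{Z}), we find
\[
{\rm Im}(\bar Z_tZ_z)=\tfrac14({\bf E}\cdot{\bf B}-{\bf D}\cdot{\bf H})
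=\Xi(\bar pq),
\]
where $\Xi$ is a real-analytic function of a complex argument. If $Z_{\rm out}$
is a reparametrization of $Z_{\rm in}$, the integral
$\int{\rm Im}(\bar Z\,dZ)$ is the same for both curves. Stokes' theorem then
gives $\iint\Xi\,dt\,dz=0$. Suppose $\Xi\not\equiv0$, and let $\Xi_0$ be the
lowest nonzero homogeneous part of its Taylor series. By (\ref{weak}),
\[
\iint\Xi_0\bigl(\bar p_0(u)\,q_0(v)\bigr)\,du\,dv=0
\]
for all profiles. Letting the profiles approach arbitrary constants on
$[0,\ell]$, we get $\Xi_0\equiv0$, a contradiction. So the theory is duality
invariant.

Suppose further that the outgoing pulse is always a translate of the incoming
one. Take real nonnegative pulses, with $f$ strictly increasing and then
strictly decreasing on its support. By (\ref{out}), $G$ is constant on
$[0,\max f]$. Since $G^{(j)}(0)=K^{(j)}(0)\int g^{j+2}d\eta$, all derivatives
of $K$ vanish at zero. By (\ref{F}) and (\ref{inv}), $L(I,0)$ has the Taylor
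series of (\ref{bi}) with $\kappa=K(0)$, and hence equals it. Both theories are
duality invariant, and $W(m,n)$ is determined by its values for real $P,Q$.
Transverse fields realize all small values of $I$ and $J$, so $L=L_{BI}$.

\result{5}{Let $L(I,J)$ be analytic near zero. The curve traced by the
potential of a pulse is preserved in all weak collisions if and only if the
theory is duality invariant. All weak collisions reduce to a phase shift if and
only if $L$ is the Lagrangian (\ref{bi}) with real $\kappa$, including the
Maxwell limit $\kappa=0$.}

The first statement is a classical counterpart of helicity conservation in
duality-invariant theories \cite{nov}. The second is the analogue, for finite
pulses, of the characterization of the Born--Infeld theory by exceptional wave
propagation \cite{boil}.

\section{Discussion}

The solution has a simple geometrical meaning. Each amplitude level $\rho$
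carries its own light-cone coordinate $X(\rho)$, and Eqs.~(\ref{dress})
describe how the levels of one pulse deform the coordinates of the other. For
constant $K$ all levels share one coordinate, and we return to the picture of
\cite{ip}. Eqs.~(\ref{dress}) are modelled on the dressing equations and free
coordinates of generalized hydrodynamics \cite{dsy}, and (\ref{F}) plays the
part of the Marchenko equation of inverse scattering \cite{mar}. Rosenhaus and
Smolkin \cite{rs} suggested viewing a general two-dimensional Lagrangian of
this type as a superposition of higher-spin $T\bar T$ deformations; see also
\cite{cnt}. Eq.~(\ref{out}) supports this view, since the term $K_jx^j$ couples
the conserved integrals of $f^{j+2}$ and $g^{j+2}$.

In a smooth collision the delay is $\int ag^2v_\eta\,d\eta$, so it is
nonnegative whenever $L_{II}\ge0$. For the Heisenberg--Euler series we have
$l_2=e^4/(360\pi^2m_e^4)$ and $l_3=e^6/(630\pi^2m_e^8)$, so $l_3>4l_2^2$. By
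(\ref{aexp}) and (\ref{Kexp}), $K'(0)>0$. For weak positive pulses the crest is
then delayed more than the foot, and the trailing edge steepens. The term of
(\ref{out}) linear in $l_3$ reproduces the six-photon correction of
\cite{pb2}, and Result~3 gives the threshold at which the edge breaks.

Part of the soliton-like behaviour survives for every $L$. By (\ref{out}), a
smooth collision preserves the integral of any smooth function of $f$ that
vanishes at zero. The delay depends only on the distribution of the values of
$g$, so the delays caused by a train of pulses add up regardless of their
order. Two plane waves crossing at any nonzero angle collide head-on in a
suitable frame, so the results apply to them as well.

Two problems are not solved here. One is the evolution after a shock has
formed. The other is the exact collision of generally polarized pulses in
theories without duality invariance, such as that of Heisenberg and Euler,
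where the reduction (\ref{mn}) is not available.

\end{document}
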